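# The deficiency of the periodic points of an entire function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Question 1 of Bergweiler's 1993 survey on iteration asks whether $\delta(0,f^n-z)=0$, or at least $\delta(0,f^n-z)<1$, for every transcendental entire $f$ and every $n\ge2$. We show that both statements are false for every $n\geq 2$, and we find the growth at which they fail. The first holds if $\log T(R,f)=o((\log R)^2)$, the second holds if $\log T(R,f)=O((\log R)^2)$, and both conditions are sharp. The positive results hold for $f\circ g$ with an arbitrary transcendental entire $g$. Without any growth condition we prove that $N(Kr,1/(f\circ g-z))\ge(1-o(1))T(r,f\circ g)$ for every $K>1$.

## 1. Introduction

We use the standard notation of Nevanlinna theory [H]. Zeros are counted with multiplicity, $f^n$ is the $n$-th iterate of $f$, and
$$\delta(0,h)=1-\limsup_{r\to\infty}\frac{N(r,1/h)}{T(r,h)}.$$

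Let $f$ and $g$ be transcendental entire functions. Rosenbloom [R] proved that $f^n$ has infinitely many fixed points for $n\ge2$. Bergweiler [B1] proved the same for $f\circ g$. The quantitative problem is the first question in the survey [B3].

> **Question** [B3, Question 1]. Do we have $\delta(0,f^n(z)-z)=0$, or at least $\delta(0,f^n(z)-z)<1$, if $f$ is transcendental entire and $n\ge2$?

**Previous results.** The first lower bounds for the number of periodic points are due to Baker [Ba1, Ba2] and Bergweiler [B2]. They are described in [B3] as much weaker than what is asked. Zheng and Yang [ZY] obtained further estimates as a step towards a conjecture of Baker.

Other results concern restricted classes.

- Langley [La] treated compositions $f\circ g$ of finite order. By a theorem of Pólya, $f$ then has order zero.
- Zheng [Z] and Fletcher and Langley [FL] gave lower bounds when $f$ has finite order and $g$ has finite lower order. They allow meromorphic $f$ and more general targets.
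- Langley and Zheng [LZ] treated functions with a bounded set of singular values, for which the answer is affirmative.

Not all of these papers were available to us in full, so we indicate only their scope. Our proofs do not use them. To our knowledge, no example with positive deficiency was known, and the first part of the question was open even for $f$ of finite order.

**New results.** Put
$$\kappa(f)=\limsup_{R\to\infty}\frac{\log T(R,f)}{(\log R)^2}.$$
Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. The meaning of "large" may depend on the functions and fixed parameters involved.

**Theorem 1.** *Let $n\ge2$.*

*(a) If $\gamma(R)\to\infty$, there is a transcendental entire $f$ with $\log T(R,f)\le\gamma(R)(\log R)^2$ for large $R$ and $\delta(0,f^n-z)=1$.*

*(b) For every positive integer $A$ there is a transcendental entire $f$ with $\kappa(f)\le CA$ and $\delta(0,f^n-z)\ge1-Ce^{-cA}$.*

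**Theorem 2.** *If $f$ and $g$ are transcendental entire, then*
$$\delta(0,f\circ g-z)\le\min\left\{C\sqrt{\kappa(f)},\ 1-ce^{-C\kappa(f)}\right\}.$$

Thus $\delta(0,f^n-z)=0$ for all $n\geq2$ if $\kappa(f)=0$, and in particular if $f$ has finite order. Also $\delta(0,f^n-z)<1$ if $\kappa(f)<\infty$. By Theorem 1, the first condition cannot be weakened to $\kappa(f)<\infty$, and the second cannot be weakened by any factor tending to infinity.

An arbitrarily small dilation of the radius removes the need for a growth condition.

**Theorem 3.** *If $f$ and $g$ are transcendental entire and $K>1$, then*
$$\liminf_{r\to\infty}\frac{N(Kr,1/(f\circ g-z))}{T(r,f\circ g)}\ge1 .$$
*In particular, the exponent of convergence of the fixed points of $f\circ g$ equals the order of $f\circ g$.*

**Method.** We start from the idea that Bergweiler and Liu [BL] use to estimate multipliers, which goes back to [B1]. Near a point of maximum modulus, $g$ has local symmetries. They preserve $f\circ g$ but move $z$. The fixed point equation therefore becomes a problem with several targets, to which Ahlfors' theory applies. Section 3 turns this into counting estimates.

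We also use the observation in [BL, §4] that a composition has few critical values. The new ingredient, in Section 2, is that an entire function $F$ with large $m(r,1/(F-z))$ has many *distinct* critical values.

The examples exploit a limitation of the same symmetries: they do not exactly preserve the circle $|z|=r$. If $f$ grows fast enough, only one of the symmetric copies contributes appreciably to $T(r,f\circ g)$.

## 2. Proximity to the identity forces critical values

Let $F$ be transcendental entire and $h(z)=F(z)-z$. Let $v(t)$ be the number of distinct values of $F$ at its critical points in $|z|\le t$.

**Proposition 2.1.** *Let $B$ exceed a suitable absolute constant and put $\eta=B^{-1/10}$. If $M(1+4\eta,F)\le e^B$ and $M(1/4,h)\ge1$, then*
$$m(1,1/h)\le C\int_0^{1+3\eta}v(t)\,dt+CB^{4/5}.$$

We use three standard facts.

**(F1)** (Beurling–Milloux; see [N, Ch. IV].) Let $u\le M$ be subharmonic in $D(p,s)$, where $M\geq0$. If $u\le0$ on a curve from $p$ to the boundary, then $u(z)\le2M\sqrt{|z-p|/s}$.

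**(F2)** (Jensen and Harnack.) Let $k$ be holomorphic in $D(0,1)$, with $|k|\le2$ and $M(1/2,k)\ge\varepsilon$. Then $\log|k(z)|=\sum\log|z-\alpha_j|+u_0(z)$ for $|z|\le1/2$. The sum is over at most $C_\varepsilon$ zeros of $k$, and $|u_0|+|\nabla u_0|\le C_\varepsilon$.

**(F3)** (Compactness of normalized univalent functions.) Given $b,\varepsilon>0$, there is $\varepsilon'>0$ with the following property. If $\phi$ is univalent in $D(p,b)$ and $|\phi(w)-w|\le\varepsilon'$ in $D(p,b/4)$, then $|\phi(w)-w|\le\varepsilon$ in $D(p,b/2)$.

*Proof of Proposition 2.1.* Let $\Omega$ be the union of the components of $\{|h'|<1\}$ of diameter at least $B^{-6}$. Then $|h'|=1$ on $\partial\Omega$. Put
$$d(z)=\min\{\eta/100,\operatorname{dist}(z,\mathbb C\setminus\Omega)\}.$$
Choose a maximal family of points $z_i\in\Omega$ such that the discs $D(z_i,d_i/100)$ are disjoint, where $d_i=d(z_i)$. The discs $D(z_i,d_i/20)$ cover $\Omega$, and the discs $D_i=D(z_i,d_i/10)$ have bounded overlap. If $D_i$ meets $D_j$, then $9/11\le d_i/d_j\le11/9$ and $D_i\subset D(z_j,d_j/2)$.

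Take a partition of unity $(\chi_i)$ on $\Omega$, with $\chi_i$ supported in $D_i$ and $|\nabla^k\chi_i|\le Cd_i^{-k}$ for $k\le2$. Call $D_i$ *flat* if $|h|\le\varepsilon_0d_i$ on $D_i$. The absolute constant $\varepsilon_0\le1/100$ is fixed in Step 2.

**Step 1. A flat disc with $|z_i|\le1+\eta$ has $d_i\ge cB^{-8}$.**

We have $|h'|\le e^{2B}$ for $|z|\le1+3\eta$. Also $|h'|<1$ on a curve from $z_i$ to $\partial D(z_i,B^{-6}/3)$. By (F1), $|h'|\le e^7$ on $D(z_i,B^{-8})$. Flatness gives $|h'(z_i)|\le1/10$. Hence $|h'|<1$ on $D(z_i,cB^{-8})$.

**Step 2. A dichotomy.**

Fix $0<t\le1+\eta$ and put $b=10^{-3}$. Let $V$ be the set of values of $F$ at its critical points in $K=\{|z|\le t+2\eta\}$. Let $D_i$ be flat, with $|z_i|\le t$ and $d_i<\eta/100$. We claim that one of the following holds.

- **(A)** The set $V\cap D(z_i,10d_i)$ has diameter at least $bd_i$.
- **(B)** There is a branch $\phi_i$ of $F^{-1}$ on a disc $\Delta_i\subset D(z_i,7d_i)$ which maps the centre into $D(z_i,7d_i)$ and whose image is not contained in $K$.

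Suppose both fail. Conjugate by an affine map so that $z_i=0$, $d_i=1$ and $V\cap D(0,10)\subset D(v_0,b)$ with $v_0\le0$. There is a point $\zeta$ with $|\zeta|=1=|h'(\zeta)|$.

Choose $s\in\{4,6\}$ with $|s-|v_0||\ge1$. Let $\Gamma$ run along the real axis from $1/50$ to $s$, and then once around the circle $|w|=s$. The closed $b$-neighbourhood of $\Gamma$ misses $V$.

By Rouché's theorem there is a branch $\phi$ of $F^{-1}$ on $D(0,1/20)$ with $|\phi(w)-w|\le\varepsilon_0$. Continue it along $\Gamma$, on discs of radius $b$ centred on $\Gamma$, for as long as possible. Applying (F3) a bounded number of times, we can fix $\varepsilon_0$ so that each branch obtained satisfies $|\phi(w)-w|\le b/10$ on the concentric disc of radius $b/2$.

Since (B) fails, each of these branches maps into $K$. The derivative $F'$ does not vanish on the compact set of $z\in K$ with $\operatorname{dist}(F(z),\Gamma)\le b$. So each branch extends to a concentric disc of radius $b+b'$, where $b'>0$ is independent of the branch. The continuation therefore reaches the end of $\Gamma$.

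The two branches obtained at $w=s$ coincide, since both are near the identity and their images overlap. The circle thus lifts to a closed curve surrounding $D(0,3)$ on which $|h|\le b/10$. The maximum principle and Cauchy's estimate give $|h'(\zeta)|<1$, a contradiction.

**Step 3. Counting flat discs.** We show that
$$\#\{i: D_i\text{ flat},\ |z_i|\le t\}\le Cv(t+2\eta)+CB^{4/5}\qquad(0<t\le1+\eta).\tag{2.1}$$
At most $C\eta^{-2}$ of these discs have $d_i=\eta/100$. The others are of type (A) or (B).

*Type (A).* We use a standard net argument. Choose nested maximal $2^{-k}$-separated sets $V_k\subset V_{k+1}\subset V$, for $k\in\mathbb Z$. Given $i$, take $k$ with $bd_i/8<2^{-k}\le bd_i/4$. The disc $D(z_i,11d_i)$ contains at least two points of $V_k$ and at most one point of $V_{k-18}$. So it contains a point which first enters the nets at a level $k'$ with $2^{-k'}\asymp d_i$. Assign this point to $i$.

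The discs $D(z_i,d_i/100)$ are disjoint, so each point is assigned to at most $C$ indices. Hence there are at most $C\#V$ discs of type (A).

*Type (B).* Consider the discs of this type with $d\le d_i<2d$, where $d\geq cB^{-8}$. Keep a fixed proportion of them, say $J$ discs, whose centres are at least $30d$ apart. We may assume $J\ge2$. The discs $\Delta_i$ are at least $2d$ apart, so the domains $U_i=\phi_i(\Delta_i)$ are disjoint.

For $t+\eta\le s\le t+2\eta$, every $U_i$ meets the circle $|z|=s$, and so none contains it. Let $w_i(s)$ be the length of the intersection. By Koebe's theorem, the hyperbolic density of $U_i$ on this circle is at least $1/(2w_i(s))$. Since $\sum_iw_i(s)\le C$, at least half of the indices satisfy
$$\int_{t+\eta}^{t+3\eta/2}w_i(s)\,ds\le\frac{C\eta}J,
\qquad\text{and hence}\qquad
\int_{t+\eta}^{t+3\eta/2}\frac{ds}{w_i(s)}\ge c\eta J .$$

For such $i$, the points of $U_i$ with $|z|\ge t+3\eta/2$ have hyperbolic distance at least $c\eta J$ from the image of the centre of $\Delta_i$. Take a radius of $\Delta_i$ whose image leaves $K$, and let $\alpha_i\in\partial\Delta_i$ be its endpoint. The image contains a curve crossing the annulus $t+3\eta/2\le|z|\le t+2\eta$ on which
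$$|F-\alpha_i|\le e^{-c\eta J}.$$
Choose $p_i$ on this curve with $|p_i|=t+7\eta/4$.

Unless $J$ is bounded, two of these points satisfy $|p_i-p_j|\le C/J$. We have $|F(p_j)-\alpha_i|\ge d$. Applying (F1) to $\log|F-\alpha_i|+c\eta J$ in $D(p_i,\eta/4)$ gives
$$\log d+c\eta J\le C(B+\eta J)(\eta J)^{-1/2}.$$
Thus $\eta J\le CB^{2/3}$. By Step 1 only $O(\log B)$ dyadic scales occur. Since $\eta^{-1}B^{2/3}\log B\le CB^{4/5}$, this proves (2.1).

**Step 4. A potential estimate.** Put
$$\chi=\sum_{D_i\text{ flat}}\chi_i,\qquad W=\sum_{D_i\text{ flat}}\chi_i\log\frac{d_i}{|h|}\ \ge0 .$$
Near the closed unit disc these sums are finite. On a flat disc $D_j$, with $u=\log(|h|/d_j)$, we have
$$W=-\chi u+\sum_{D_i\text{ flat}}\chi_i\log(d_i/d_j).$$
So $\Delta W$ consists of nonpositive point masses and a density $\Xi$, supported in the flat discs, with
$$\Xi=-u\Delta\chi-2\nabla u\cdot\nabla\chi+O(d_j^{-2})\quad\text{on }D_j.$$

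We claim that $\int_{D_j}|\Xi|\le C$. This is clear if $\chi\equiv1$ on $D_j$. Otherwise $D_j$ meets a disc which is not flat, so $|h|\ge\varepsilon_0d_j/2$ somewhere in $D(z_j,d_j/2)$. Also $|h|\le2d_j$ on $D(z_j,d_j)$, because $|h'|<1$ there. The claim now follows from (F2).

For $1/4\le s\le1/2$ there is a point $\zeta_s$ with $|\zeta_s|=s$ and $|h(\zeta_s)|\ge1$. The function $W$ vanishes near $\zeta_s$. The Poisson kernel of the unit disc at $\zeta_s$ is at least $1/3$, and the Green function satisfies $G(\zeta_s,z)\le G(s,|z|)$. The Poisson–Jensen formula gives
$$\int_0^{2\pi}W(e^{i\theta})\,d\theta\le3\int_{|z|<1}G(s,|z|)\,|\Xi(z)|\,dA(z).$$
Average over $s$, using $\int_{1/4}^{1/2}G(s,|z|)\,ds\le C(1-|z|)$. With (2.1) we obtain
$$\int_0^{2\pi}W(e^{i\theta})\,d\theta\le C\sum_{D_i\text{ flat}}(1+\eta-|z_i|)^+\le C\int_0^{1+3\eta}v(t)\,dt+CB^{4/5}.\tag{2.2}$$

**Step 5. Comparing $W$ with $\log^+(1/|h|)$.**

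By the Poisson–Jensen formula at $\zeta_{1/4}$, the function $h$ has at most $CB/\eta$ zeros $\alpha$ in $|z|<1+2\eta$. Write $h=\Pi e^k$ in this disc, with $\Pi$ a Blaschke product. Then $\operatorname{Re}k\le B+1$ and $\operatorname{Re}k(\zeta_{1/4})\ge0$. Harnack's inequality gives $|\operatorname{Re}k|\le CB/\eta$ and $|k'|\le CB/\eta^2$ for $|z|\le1+\eta$. Hence
$$\big\|\log|h|\big\|_{L^2(|z|=1)}\le CB^{1.1},\qquad
\left|\frac{h'(z)}{h(z)}\right|\le CB^{1.2}+\sum_\alpha\frac2{|z-\alpha|}\quad(|z|\le1+\eta).$$
The part of the unit circle within $B^{-4}$ of a zero has length at most $CB^{-2.9}$. By the Cauchy–Schwarz inequality, it contributes at most $C$ to $m(1,1/h)$.

Let $z$ be any other point of the circle, and suppose $|h(z)|\le B^{-7}$. On $D(z,B^{-6})$ we have $|h'/h|\le B^6$, so $|h'|\le e/B<1$. Thus $d(z)\ge B^{-6}$. For each $D_i$ containing $z$, it follows that $d_i\ge B^{-6}/2$ and that $|h|\le2d_i$ on $D(z_i,d_i)$.

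If all these discs are flat, then $\log(1/|h(z)|)\le W(z)+C\log B$. If one is not flat, (F2) gives $\log(1/|h(z)|)\le C\log B$. Together with (2.2), this proves the proposition. ∎

**Corollary 2.2.** *For large $r$ outside a set of finite logarithmic measure, there is $r^*=(1-o(1))r$ such that $T(r^*,F)\ge T(r,F)/2$ and*
$$m(r^*,1/h)\le\frac Cr\int_0^rv(t)\,dt+C\,T(r,F)^{24/25}.$$

*Proof.* Put $B=T(r,F)^{6/5}$, $\eta=B^{-1/10}$ and $r^*=r/(1+5\eta)$. Then
$$\log M((1+4\eta)r^*,F)\le3T(r,F)/\eta\le B.$$
Apply Proposition 2.1 to $F(r^*z)/r^*$ to get the estimate for $m(r^*,1/h)$.

On the interval where $2^j\le T(r,F)<2^{j+1}$, the inequality $T(r^*,F)\ge T(r,F)/2$ can fail only on an initial segment of logarithmic length at most $5\cdot2^{-3j/25}$. These lengths are summable. ∎

## 3. Counting with the local symmetries

In this section and the next, $f$ and $g$ are transcendental entire, $F=f\circ g$ and $h=F-z$. Write
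$$T(r)=T(r,F),\quad N(r)=N(r,1/h),\quad n(r)=n(r,1/h),\quad\mathcal T(s)=T(e^s,f).$$
Put $r=e^x$, $L=L(x)=\log M(r,g)$ and $a=a(x)=L'(x)$. Derivatives of convex functions are right derivatives. By transcendence, $a$, $L/x$ and $\mathcal T(L)/L$ all tend to infinity with $x$.

### 3.1. Choice of radii

Call $x$ *$Q$-regular* if $L$ is differentiable at $x$ and
$$y\,\big(a(x+y)-a(x-y)\big)\le1\qquad\text{for }y=Q/a(x).$$
This property persists when $Q$ is decreased.

For any nondecreasing function $u$ and $0<2y\le\beta-\alpha$ we have
$$\int_{\alpha+y}^{\beta-y}\big(u(x+y)-u(x-y)\big)\,dx\le2y\,\big(u(\beta-)-u(\alpha)\big).\tag{3.1}$$

**Lemma 3.1.** *Every large $x$ outside a set of finite measure is $a^{1/4}$-regular and satisfies $a(x-a^{-1/8})\ge a/2$ and $a\le L^2$.*

*Proof.* The last assertion follows from $\int^\infty L'/L^2\,dx<\infty$.

For $A=2^j$, consider the interval where $A\le a<2A$. Discard the points within $A^{-1/8}$ of its ends. Put $y=A^{-3/4}$. By (3.1), the remaining points with $a(x+y)-a(x-y)>1/y$ have measure at most $2A^{-1/2}$. Discard these too, along with the countably many points where $L$ is not differentiable. The total measure discarded is finite. ∎

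For large $k$, define $x_k$ by $L(x_k)=2^k$. Put $a_k=a(x_k)$ and $y_k=2^{k/2}/(10a_k)$.

**Lemma 3.2.** *Let $X$ have finite measure. For infinitely many $k$ there is a set $Y_k\subset[x_k+y_k,x_{k+1}-y_k]\setminus X$, of measure at least $2^k/(8a_k)$, whose points are $(\sqrt L/15)$-regular.*

*Proof.* Put $\lambda_k=2^k/a_k$ and $I_k=[x_k,x_{k+1}]$. Then $|I_k|\le\lambda_k$, so $\sum\lambda_k=\infty$.

Call $k$ good if $a_{k+1}\le4a_k$. We always have $\lambda_{k+1}\le2\lambda_k$, and $\lambda_{k+1}\le\lambda_k/2$ if $k$ is not good. Hence the sum of $\lambda_k$ over good $k$ diverges. For good $k$ we have $|I_k|\ge\lambda_k/4$. So infinitely many good $k$ satisfy $|X\cap I_k|\le|I_k|/4$.

Take such a $k$ and put $y=y_k$. By (3.1), the points of $[x_k+y,x_{k+1}-y]$ with $a(x+y)-a(x-y)>1/y$ have measure at most $6a_ky^2\le0.24|I_k|$. Since $y=o(|I_k|)$ and $ay\ge\sqrt L/15$ on $I_k$, the lemma follows. ∎

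### 3.2. The symmetric copies

The next lemma is a form of the Wiman–Valiron theorem. Its proof follows Macintyre's method, as in [BRS]. From now on, $Q$ exceeds a suitable absolute constant and $x$ is large.

**Lemma 3.3.** *Let $x$ be $Q$-regular, $|z_0|=r$ and $|g(z_0)|=e^L$. There is a univalent function $\tau(\sigma)$ on $|\sigma|\le Q/6$ with*
$$|\tau(\sigma)-\sigma|\le7|\sigma|^2/Q^2,\qquad|\tau'(\sigma)|^2\ge1/2,$$
*such that $\psi(\sigma)=z_0e^{\tau(\sigma)/a}$ satisfies $g(\psi(\sigma))=g(z_0)e^\sigma$.*

*Proof.* Let $\varphi(\tau)=g(z_0e^{\tau/a})e^{-\tau}/g(z_0)$. Then
$$\log|\varphi(\tau)|\le L(x+\operatorname{Re}\tau/a)-L(x)-\operatorname{Re}\tau .$$
The right side is at most $1$ for $|\tau|\le Q$, and it is $o(|\tau|)$ as $\tau\to0$. Since $\varphi(0)=1$, we get $\varphi'(0)=0$.

Schwarz's lemma gives $|\varphi-1|\le4|\tau|^2/Q^2$. Thus $|\log\varphi|\le6|\tau|^2/Q^2$ for $|\tau|\le Q/4$. The map $\tau\mapsto\tau+\log\varphi(\tau)$ has derivative $1+O(1/Q)$ on $|\tau|\le Q/5$. Let $\tau(\sigma)$ be its inverse. ∎

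The points $\psi(\sigma+2\pi ij)$ are the symmetric copies used in [BL]. First we add up the contributions of $q$ copies to the characteristic.

**Lemma 3.4.** *If $x$ is $Q$-regular and $q$ is an integer with $1\le q\le\min(Q,a)/100$, then*
$$q\,\mathcal T(L-200q^2/Q^2)\le6a\,T(r).$$

*Proof.* Put $s=100q^2/Q^2$. By Lemma 3.3, $\tau$ maps the rectangle
$$\mathcal R=\{-2s\le\operatorname{Re}\sigma\le-s,\ |\operatorname{Im}\sigma|\le\pi q\}$$
into $\mathcal R'=\{-3s\le\operatorname{Re}\tau\le0,\ |\operatorname{Im}\tau|\le\pi a\}$. Therefore
$$2\pi qs\,\mathcal T(L-2s)\le\int_{\mathcal R}\log^+|f(g(z_0)e^\sigma)|\,dA
\le2\int_{\mathcal R'}\log^+|F(z_0e^{\tau/a})|\,dA\le12\pi as\,T(r).\qquad∎$$

Next we use two copies as targets in Ahlfors' theorem.

**Lemma 3.5.** *If $x$ is $Q$-regular, $a\le L^2$ and $Q^{-2}\le s\le1$, then*
$$\mathcal T'(L+s)\le2n(re^{Cs/a})+\mathcal T(L-1)+CL/s .$$

*Proof.* For $|\sigma|\le10$ put
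$$H(\sigma)=\frac{f(g(z_0)e^\sigma)-\psi(\sigma)}{\psi(\sigma+2\pi i)-\psi(\sigma)} .$$
The denominator has modulus $\asymp r/a$, and $|\psi|\le2r$. So $H$ is holomorphic, and the subharmonic functions
$$u_1=\tfrac12\log(1+|H|^2),\qquad u_2=\log^+|f(g(z_0)e^\sigma)|$$
differ by at most $CL$.

Let $\mathcal R_t=\{-2-t\le\operatorname{Re}\sigma\le s+t,\ |\operatorname{Im}\sigma|\le\pi+t\}$. Let $p$ be the number of distinct zeros and $1$-points of $H$ in $\mathcal R_{2s}$. At a zero, $\psi(\sigma)$ is a fixed point of $F$. At a $1$-point, $\psi(\sigma+2\pi i)$ is a fixed point. These fixed points have modulus at most $re^{Cs/a}$, and $\psi$ is injective on $|\sigma|\le20$. Hence $p\le2n(re^{Cs/a})$.

Let $S(t)$ be the Riesz mass of $u_1$ in $\mathcal R_t$. This is the mean covering number of $H$ on $\mathcal R_t$. Let $\ell(t)$ be the spherical length of $H(\partial\mathcal R_t)$. Ahlfors' second fundamental theorem for the values $0,1,\infty$ [N, Ch. XIII] gives
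$$S(t)\le p+C\ell(t)\qquad(0\le t\le2s).$$
By the Cauchy–Schwarz inequality, $\ell^2\le CS'$. If $S(s)>p$, then $(S-p)^2\le CS'$ on $[s,2s]$, and we integrate this inequality. In either case $S(s)\le p+C/s$.

Take a smooth function $0\le\xi\le1$ which equals $1$ on $\mathcal R_0$, is supported in $\mathcal R_s$, and satisfies $\int|\Delta\xi|\le C/s$. Then
$$\mathcal T'(L+s)-\mathcal T'(L-2)\le\frac1{2\pi}\int u_2\,\Delta\xi\le S(s)+CL/s .$$
Finally, $\mathcal T'(L-2)\le\mathcal T(L-1)$ by convexity. ∎

### 3.3. Critical values of a composition

**Lemma 3.6.** *There is a set $X$ of finite measure such that, for large $x\notin X$, the conclusions of Lemma 3.1 and Corollary 2.2 hold and*
$$\mathcal T(L-1)\le Ca^{3/4}T(r).\tag{3.2}$$
*Moreover, for fixed $\varepsilon>0$ and large $x\notin X$,*
$$m(r^*,1/h)\ge\varepsilon T(r^*)\quad\Longrightarrow\quad\varepsilon a\,T(r)\le C\,\mathcal T(L+1/L).\tag{3.3}$$

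*Proof.* Inequality (3.2) follows from Lemma 3.4 with $Q=a^{1/4}$ and $q=\lfloor Q/100\rfloor$.

If $F'(z)=0$, then either $g'(z)=0$ or $g(z)$ is a critical point of $f$. Since $v$ counts distinct values,
$$v(t)\le n(t,1/g')+n(M(t,g),1/f').\tag{3.4}$$
We estimate the contribution of each term to $r^{-1}\int_0^rv(t)\,dt$.

Outside a set of finite measure, the first term contributes at most $N(r,1/g')+O(1)\le2T(r,g)$. This is $o(T(r))$, by Clunie's theorem [Cl] that $T(r,f\circ g)/T(r,g)\to\infty$.

For the second term we use the logarithmic derivative lemma with two radii [H, Lemma 2.3]. It gives
$$m(R,f'/f)=O(\log T(R',f)+\log R')\qquad(R'\ge R+1,\ R\to\infty).$$
Hence $N(e^s,1/f')\le2\mathcal T(s+1/s)$ for all large $s$.

Split the integral at $t=e^{x'}$, where $x'=x-a^{-1/8}$. On $[x',x]$ we have $L'\ge a/2$. The range $t\ge e^{x'}$ therefore contributes at most
$$\frac2aN(e^L,1/f')\le\frac4a\,\mathcal T(L+1/L).$$
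Also $L(x')\le L-a^{7/8}/2$. By (3.2), the range $t\le e^{x'}$ contributes at most
$$n(e^{L(x')},1/f')\le Ca^{-7/8}N(e^{L-2},1/f')\le Ca^{-7/8}\,\mathcal T(L-1)=o(T(r)).$$
Corollary 2.2 now gives $m(r^*,1/h)\le(C/a)\,\mathcal T(L+1/L)+o(T(r))$. Since $T(r^*)\ge T(r)/2$, (3.3) follows. ∎

## 4. Proofs of Theorems 2 and 3

We use the first main theorem in the form $m(r,1/h)+N(r)=(1+o(1))T(r)$.

*Proof of Theorem 2.* We may assume that $\delta=\delta(0,h)>0$. Then $m(t,1/h)\ge\delta T(t)/2$ for all large $t$. Take $X$ from Lemma 3.6 and $Y_k$ from Lemma 3.2.

Let $x\in Y_k$ with $k$ large. By Lemma 3.4 with $Q=\sqrt L/15$, and by (3.3), every fixed $q$ satisfies
$$q\,\mathcal T(L-Cq^2/L)\le6a\,T(r)\le C\delta^{-1}\mathcal T(L+1/L).\tag{4.1}$$
Choose $q\asymp1/\delta$ large enough. We obtain
$$\mathcal T(L+1/L)\ge2\,\mathcal T(L-C\delta^{-2}/L).\tag{4.2}$$

The set $L(Y_k)\subset[2^k,2^{k+1}]$ has measure at least $2^k/8$. Apply (3.1) to $\log\mathcal T$ on $[2^k-1,2^{k+1}+1]$, with $y=C\delta^{-2}2^{-k}$. This gives
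$$\log\mathcal T(2^{k+1}+1)\ge c\delta^24^k$$
for infinitely many $k$. Hence $\kappa(f)\ge c\delta^2$, which is the first bound.

For the second bound we may assume $\delta\ge1/2$. By (4.2) and convexity,
$$\mathcal T'(L+225/L)\ge cL\,\mathcal T(L+1/L).$$
Apply Lemma 3.5 with $s=225/L$. The terms $\mathcal T(L-1)$ and $CL/s$ are $o(L\mathcal T(L))$. Using (4.1) again, we get
$$n(re^{C/(aL)})\ge cL\,\mathcal T(L+1/L)\ge c\,aL\,T(r).$$
Increasing $C$ by $1$ gives $N(re^{C/(aL)})\ge c_1T(r)$, with $c_1>0$ absolute.

Suppose that $1-\delta<\theta<c_1$. Then $N(t)\le\theta T(t)$ for large $t$, and so
$$T(re^{C/(aL)})\ge(c_1/\theta)\,T(r)\qquad(x\in Y_k).$$
Apply (3.1) to $\log T(e^x)$ on $[x_k,x_{k+1}]$, with $y=C/(a_k2^k)\le y_k$. We obtain
$$\log T(e^{x_{k+1}})\ge c\,4^k\log(c_1/\theta).$$
On the other hand,
$$T(e^{x_{k+1}})\le\log M(e^{2^{k+1}},f)\le3\,\mathcal T(2^{k+1}+1).$$
Thus $\kappa(f)\ge c\log(c_1/\theta)$. It follows that $1-\delta\ge c_1e^{-C\kappa(f)}$. ∎

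*Proof of Theorem 3.* Suppose that $N(KR)\le(1-2\varepsilon)T(R)$ for some $\varepsilon>0$ and arbitrarily large $R$. For large such $R$,
$$m(t,1/h)\ge\varepsilon T(t)\qquad(R\le t\le KR).$$
Choose $r=e^x\in[K^{1/3}R,K^{1/2}R]$ with $x\notin X$. Then $r^*\in[R,KR]$, so (3.3) applies. Combine it with convexity, Lemma 3.5 for $s=1$, and (3.2):
$$c\varepsilon a\,T(r)\le\mathcal T(L+1)\le\mathcal T(L-1)+2\mathcal T'(L+1)\le4n(re^{C/a})+Ca^{3/4}T(r).$$
Since $a\to\infty$, this gives $n(K^{2/3}R)\ge c\varepsilon a\,T(R)$. Hence $N(KR)\ge c\varepsilon a(\log K)\,T(R)$, which is a contradiction for large $R$. ∎

## 5. Proof of Theorem 1

We construct $f$ so that $f-\psi$ has no large zeros in a wide sector, where $\psi$ is a branch of the inverse of $f^{n-1}$. Since $\psi$ depends on $f$, we use a fixed point theorem. In this section the constants in $O(\cdot)$ may depend on all the choices made, while $c$ and $C$ remain absolute.

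### 5.1. An auxiliary product

Let $(\omega_k)$ be a nondecreasing sequence of positive integers with $\omega_{2k}\le2\omega_k$, and put $\omega(s)=\omega_{\lfloor s\rfloor}$. Define
$$E(z)=\prod_{k\ge1}(1+ze^{-k})^{2\omega_k},\qquad\mathcal E(\sigma)=E(e^\sigma),\qquad
\rho(\sigma)=\frac{\mathcal E'(\sigma)}{\mathcal E(\sigma)}=\sum_{k\ge1}\frac{2\omega_k}{1+e^{k-\sigma}} .$$
The function $E$ has positive Taylor coefficients, and $E\ge0$ on $\mathbb R$.

We have $\omega_j\le2(j/k)\omega_k$ for $j\ge k$. Estimating the series term by term gives, for large real $s$ and $|\sigma-s|\le2$,
$$\rho(s)\asymp s\,\omega(s),\qquad|\rho'(\sigma)|\le C\omega(s),\qquad\log\mathcal E(s)\asymp s^2\omega(s).\tag{5.1}$$
The implied constants here are absolute. In particular $\rho(s)=O(s^2)$. So, uniformly for $|\sigma-s|\le2s^{-3}$ as $s\to\infty$,
$$\mathcal E^{(j)}(\sigma)\sim\rho(s)^j\mathcal E(s)\qquad(j=0,1,2).\tag{5.2}$$

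Put $P(\sigma)=\mu\sigma+\mathcal E(\sigma)$. Choose the integer $\mu\ge40$ so large that, for every real $s$,
$$\left|\frac{P'(\sigma)}{P'(s)}-1\right|\le\frac12\quad\text{and}\quad\operatorname{Re}\mathcal E(\sigma)>0\qquad\text{on }D\!\left(s,\frac{40}{P'(s)}\right).$$
For $s$ beyond some $s_0$, this holds for every $\mu$ by (5.2). For $s\le s_0$ it holds for large $\mu$, because $\mathcal E(s)\geq1$ and $\mathcal E,\mathcal E'$ are uniformly continuous on left half-planes.

So $P$ is univalent on each of these discs, and the image contains $D(P(s),20)$. The local inverses extend the inverse of $P:\mathbb R\to\mathbb R$. They therefore combine to a holomorphic map
$$\Phi_0:\{|\operatorname{Im}\tau|<20\}\to U:=\{\sigma:|\operatorname{Im}\sigma|<1,\ \operatorname{Re}\mathcal E(\sigma)>0\}$$
with $P\circ\Phi_0=\mathrm{id}$ and $\operatorname{Re}\Phi_0(\tau)\le\operatorname{Re}\tau/\mu+1$.

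### 5.2. Construction of $f$

Let $\mathcal K$ be the set of functions $\Psi$ which are holomorphic in $|\operatorname{Im}\tau|<10$, are real on $\mathbb R$, and satisfy $|\Psi(\tau)|\le\max(1,|e^\tau|)$. This set is convex, and it is compact under locally uniform convergence.

We attach an entire function to each $\Psi\in\mathcal K$ by the classical Cauchy integral method. Let $S=\{|w|>1,\ |\arg w|<\pi\}$, and put
$$\psi(w)=\Psi(\operatorname{Log}w),\qquad p(w)=\psi(w)w^{-\mu}e^{-E(w)},\qquad J(z)=\frac1{2\pi i}\int_{\partial S}\frac{p(t)}{t-z}\,dt .$$
The boundary is positively oriented and includes both sides of the slit. On the slit $E\ge0$, so $|p(t)|\le|t|^{1-\mu}$ there.

Put $H=p-J$ in $S$ and $H=-J$ in $|z|<1$. For $R>1$, Cauchy's formula gives
$$H(z)=-\frac1{2\pi i}\int_{\partial(S\cap\{|t|>R\})}\frac{p(t)}{t-z}\,dt\qquad(|z|<R).$$
Hence $H$ extends to an entire function. It is real on $\mathbb R$ and depends continuously on $\Psi$.

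These formulas give a constant $C_0$, independent of $\Psi$, such that $|J(z)|\le C_0/\operatorname{dist}(z,\partial S)$ and
$$|H|\le C_0\quad\text{on }\{|z|\le2\}\cup\{\operatorname{Re}z\ge0,\ \operatorname{Re}E(z)\ge0\}.$$
Fix $\Lambda\ge\max(4C_0,e^{\mu+1})$ and define
$$f(z)=z^\mu e^{E(z)}(\Lambda+H(z)).$$
Then
$$f(w)-\psi(w)=w^\mu e^{E(w)}(\Lambda-J(w))\qquad(w\in S).\tag{5.3}$$
On $U$ we have $f(e^\sigma)=e^{\mathcal F(\sigma)}$, where
$$\mathcal F=\log\Lambda+P+\beta,\qquad\beta(\sigma)=\log(1+H(e^\sigma)/\Lambda),\qquad|\beta|\le1/2.$$

Let $|\operatorname{Im}\tau|<10$. By Rouché's theorem, the equation
$$\log\Lambda+\tau'+\beta(\Phi_0(\tau'))=\tau$$
has exactly one solution $\tau'\in D(\tau-\log\Lambda,1)$, and this solution is simple. Put $\Phi(\tau)=\Phi_0(\tau')$. Then $\Phi$ is holomorphic, is real on $\mathbb R$, and depends continuously on $\Psi$. It satisfies
$$\mathcal F\circ\Phi=\mathrm{id},\qquad|\operatorname{Im}\Phi|<1,\qquad\operatorname{Re}\Phi(\tau)\le\operatorname{Re}\tau/\mu .$$
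So $\Phi$ can be iterated, and $\Psi\mapsto\exp\circ\,\Phi^{n-1}$ is a continuous self-map of $\mathcal K$. By the Schauder–Tychonoff theorem it has a fixed point. From now on $\Psi$ is this fixed point, and $f$ is the corresponding function.

Since $\Phi(\tau)\to+\infty$ as $\tau\to+\infty$, we also have $\Phi(\mathcal F(s))=s$ for large real $s$. Therefore
$$\Psi(\mathcal F^{n-1}(s))=e^s\qquad\text{for large real }s.\tag{5.4}$$

### 5.3. The iterates of $f$ on circles

By (5.2) and Cauchy's estimates for $\beta$, we have, uniformly for $|\sigma-s|\le s^{-3}$ as $s\to\infty$,
$$\mathcal F^{(j)}(\sigma)\sim\rho(s)^j\mathcal E(s)\qquad(j=0,1,2).\tag{5.5}$$
For $r=e^x$ put $L_j=\mathcal F^j(x)$ and $a_j=(\mathcal F^j)'(x)$, where $\mathcal F^j$ is the $j$-th iterate. Thus $L_0=x$ and $a_0=1$. Let $\varepsilon_j=1/(2a_{j-1}L_{j-1}^3)$.

**Lemma 5.1.** *Fix $j\ge1$ and let $x\to\infty$.*

*(i) On $|\sigma-x|\le\varepsilon_j$ the function $\mathcal F^j$ is holomorphic, with $(\mathcal F^j)'\sim a_j$ and $(\mathcal F^j)''\sim a_j^2/L_j$ uniformly.*

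*(ii) For large $x$ and $|\theta|\le\pi$,*
$$\log|f^j(re^{i\theta})|\le L_j-\min\left\{1,\frac{a_j^2\theta^2}{4L_j}\right\}.$$

*Proof.* For $j=1$, (i) follows from (5.5). For $j\ge2$, induction shows that $\mathcal F^{j-1}$ maps the disc into $D(L_{j-1},L_{j-1}^{-3})$. Now apply (5.5) and the chain rule. In the second derivative, the term containing $(\mathcal F^{j-1})''$ is smaller than the other term by a factor asymptotic to $\rho(L_{j-1})L_{j-1}$. This proves (i).

Taylor's formula then gives (ii) for $|\theta|\le\varepsilon_j$. It remains to show that $\log|f^j(z)|\le L_j-1$ for $z=re^{i\theta}$ with $\varepsilon_j\le|\theta|\le\pi$.

First let $j=1$, and note that $L_1\ge E(r)$. If $\varepsilon_1\le|\theta|\le3\pi/4$, positivity of the Taylor coefficients gives
$$\operatorname{Re}E(z)\le E(r)-E'(0)\,r(1-\cos\theta)\le E(r)-\sqrt r .$$
By (5.3), $\log|f(z)|\le E(r)-\sqrt r+O(x)\le L_1-1$.

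If $|\theta|\ge3\pi/4$, consider the points $w$ with $|w-z|=1$. They satisfy $\operatorname{Re}w<0$. The factor of $E$ with $|k-\log|w||\le1/2$ shows that
$$|E(w)|\le0.6\,E(|w|)\le0.7\,E(r).$$
By (5.3),
$$\log|f(w)|\le0.7\,E(r)+O(x)+\log^+(1/|\operatorname{Im}w|).$$
Averaging over the circle $|w-z|=1$ gives $\log|f(z)|\le L_1-1$.

This proves (ii) for $j=1$. In particular,
$$\log M(e^s,f)=\mathcal F(s)\qquad\text{for large }s.\tag{5.6}$$

For $j\ge2$ and $|\theta|\ge\varepsilon_j$, induction gives $\log|f^{j-1}(z)|\le L_{j-1}-L_{j-1}^{-7}/16$. By (5.6) and (5.5),
$$\log|f^j(z)|\le\mathcal F(L_{j-1}-L_{j-1}^{-7}/16)\le L_j-1.\qquad∎$$

By (5.6) and (5.1), $f$ is transcendental, and for large $R$
$$\log T(R,f)\le C\,\omega(\log R)(\log R)^2.\tag{5.7}$$

### 5.4. The deficiency

Put $g=f^{n-1}$, $h=f^n-z$ and $\mathcal G=\mathcal F^{n-1}$. Write $L=L_{n-1}$, $a=a_{n-1}$ and $\omega=\omega(L)$. By (5.5), $1/a\le\varepsilon_{n-1}$ and $a\le L^{2n}$ for large $x$. Let
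$$I=[-1/a,1/a],\qquad w=w(\theta)=g(re^{i\theta}),\qquad Z=\int_{[-\pi,\pi]\setminus I}E(|w|)\,d\theta .$$

**Upper bound for the counting function.** On $|\sigma-x|\le1/a$ we have $|\mathcal G(\sigma)-L|\le3/2$. The identity (5.4) extends analytically to this disc. So $\psi(w)=re^{i\theta}$ for $\theta\in I$, and (5.3) gives
$$\log|h(re^{i\theta})|=\operatorname{Re}E(w)+O(L)\qquad(\theta\in I).\tag{5.8}$$
For all other $\theta$, (5.6) gives $\log|h(re^{i\theta})|\le E(|w|)+O(L)$.

Since $E\circ g$ is entire, the mean of $\operatorname{Re}E(w)$ over the whole circle does not depend on $r$. Hence $\int_I\operatorname{Re}E(w)\,d\theta\le Z+O(1)$. Jensen's formula now yields
$$2\pi N(r,1/h)\le2Z+O(L).\tag{5.9}$$

By (5.1), $\rho\ge cL\omega$ on $[L-1,L]$. Together with Lemma 5.1(ii) and $a\le L^{2n}$, this gives
$$Z\le\mathcal E(L)\left(2\pi e^{-cL\omega}+2\int_{1/a}^\infty e^{-c\omega a^2\theta^2}d\theta\right)\le Ce^{-c\omega}\,\frac{\mathcal E(L)}a .\tag{5.10}$$

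**Lower bound for the characteristic.** On $I$ write $E(w)=e^{\Theta(\theta)}$, where $\Theta(\theta)=\log\mathcal E(\mathcal G(x+i\theta))$. By (5.1) and Lemma 5.1(i),
$$\Theta'\sim i\rho(L)a,\qquad\operatorname{Re}\Theta'(0)=0,\qquad
|\Theta''|\le|\rho'(\mathcal G)||\mathcal G'|^2+|\rho(\mathcal G)||\mathcal G''|\le C\omega a^2 .$$
Consider the interval $|\theta|\le1/(a\sqrt\omega)$. On it, $|E(w)|\ge c\,\mathcal E(L)$. The argument $\operatorname{Im}\Theta$ increases at an asymptotically constant rate, by a total amount asymptotic to $2\rho(L)/\sqrt\omega$. This amount tends to infinity. Hence $\cos\operatorname{Im}\Theta\ge1/2$ on a proportion $1/3-o(1)$ of the interval. By (5.8),
$$T(r,h)\ge\frac{c\,\mathcal E(L)}{a\sqrt\omega}-O(L).\tag{5.11}$$

**Conclusion.** Since $\mathcal E(L)\ge e^{cL^2\omega}$, the terms $O(L)$ are negligible. From (5.9)–(5.11) we obtain, for all large $r$,
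$$\frac{N(r,1/(f^n-z))}{T(r,f^n-z)}\le C\sqrt\omega\,e^{-c\omega}\le Ce^{-c\omega/2}.$$

Taking $\omega_k\equiv A$ and using (5.7) proves (b).

For (a), take $\omega_k=1+\#\{j:k_j\le k\}$. Here $k_{j+1}>2k_j$, and $(k_j)$ grows so fast that $\omega(\log R)=o(\gamma(R))$. Then (5.7) gives the required growth bound. Since $\omega(L)\to\infty$, we get $\delta(0,f^n-z)=1$. ∎
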